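\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\title[The Neumann problem for the Ernst equation]{An elementary solution of the Neumann problem for the Ernst equation outside a rotating disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stationary axisymmetric vacuum spacetimes are governed by the Ernst equation. Lenells and Pei used a chain of Riemann--Hilbert problems to solve a Neumann problem for this equation, posed outside a rotating disk, in terms of genus one theta functions. We give an elementary proof of their theorem. The maximum principle yields a quadratic relation between the Ernst potential and one of the metric functions. This relation converts the problem into a linear one for the Laplace equation, which is solved by a single integral. Liouville's theorem then identifies the potential and the metric with the theta function expressions. The argument also shows that the solution exists and is unique.
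\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The uniformly rotating disk of dust, first computed numerically by Bardeen and Wagoner \cite{BW}, is one of the few rotating bodies whose gravitational field is known in closed form. Neugebauer and Meinel \cite{NM} (see also \cite{book}) found this field by solving a Dirichlet problem for the Ernst equation \cite{E}. Lenells and Fokas \cite{LF} later observed that the corresponding Neumann problem is also accessible to the methods of integrable systems.

The Neumann problem was solved by Lenells and Pei \cite{LP}. They start from the Lax pair, set up two matrix Riemann--Hilbert problems, and combine them into a scalar problem on a torus. This gives the Ernst potential. For two of the metric functions they refer to earlier work. The third is obtained from a higher genus formula of Korotkin and Matveev \cite{KM}, by condensing branch points and removing a divergent term. Two constants are then fixed by degenerating the torus. We know of no other proof, and the purpose of this paper is to give one that needs none of these steps.

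Our approach is as follows. Let $f=E+ib$ be the Ernst potential, let $a$ be the off-diagonal metric function, and put $c=1/(2\Omega)$, where $\Omega$ is the angular velocity. We write down a function that satisfies a \emph{linear} elliptic equation with homogeneous boundary conditions. It must be constant, and this gives
\begin{equation}\label{intro}
|f|^2(a+c)^2-2\zeta b\,(a+c)-\rho^2b^2/E^2=c^2 .
\end{equation}
Because of \eqref{intro}, a certain elliptic integral $v$ of $\arg f$ is harmonic. The Neumann condition becomes $v_\zeta=1/(c^2-\rho^2)$ on the disk, and this linear problem is solved explicitly. What remains is to compare the zeros and poles of a few elliptic functions, and to integrate one closed one-form.

Several ingredients have precedents. Theta function solutions of the Ernst equation are due to Korotkin \cite{Ko}. Meinel and Neugebauer \cite{MN} showed how to build such solutions from harmonic functions by Jacobi inversion. Our Lemma \ref{linlemma} is a real form of their genus one construction, and the identity \eqref{poly} appears in their paper. Klein and Richter \cite{KR} and Klein \cite{Kl} derived algebraic and differential relations between $f$ and $a$ for solutions already known to be of this type, and used them to reduce disk problems to Abel integral equations. Here the implication is reversed: we deduce \eqref{intro} from the boundary conditions alone. The one-form that does this was suggested by the large $k$ expansion of the matrix $\mathcal Q$ in \cite[Section 6]{LP}. Theta function formulas for the metric were verified in \cite{KKS} by Fay's identities and Rauch's variational formulas. No result of the papers mentioned in this paragraph is used in our proofs.

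The argument gives somewhat more than \cite{LP}. There it is assumed that a solution exists, that $\re f>0$, and that the eigenfunction of the Lax pair is everywhere invertible. We prove existence, including $\re f>0$, and our uniqueness proof needs no assumption on an eigenfunction.

\subsection{Organization of the paper}
Section \ref{prelsec} fixes notation and Section \ref{mainsec} states the results. Section \ref{firstsec} proves \eqref{intro}. Section \ref{linsec} linearizes and solves the problem. The expressions for $f$, $e^{2U}$ and $a$ are derived in Section \ref{thetasec}, and the expression for $e^{2\kappa}$ in Section \ref{kappasec}.

\section{Preliminaries}\label{prelsec}

\subsection{The Ernst equation}
We consider line elements
\[
ds^2=e^{-2U}\big(e^{2\kappa}(d\rho^2+d\zeta^2)+\rho^2d\varphi^2\big)-e^{2U}(dt+a\,d\varphi)^2 .
\]
Put $z=\rho+i\zeta$ and $r=|z|$. Functions of $z$ are regarded as axisymmetric functions on $\R^3$, and $\nabla$, $\dv$, $\Delta$ are the Euclidean operators. The Ernst potential $f=E+ib$, with $E=e^{2U}$, satisfies
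\begin{equation}\label{ernst}
E\,\Delta f=f_\rho^2+f_\zeta^2 .
\end{equation}
The functions $a$ and $\kappa$ vanish on the axis and are determined by
\begin{equation}\label{akappa}
a_\rho=\rho E^{-2}b_\zeta,\qquad a_\zeta=-\rho E^{-2}b_\rho,\qquad 2\kappa_z=\rho E^{-2}f_z\,(\bar f)_z .
\end{equation}
These equations are compatible by \eqref{ernst}; see \cite{book}. In the frame rotating with angular velocity $\Omega$, the potential $f_\Omega=E_\Omega+ib_\Omega$ is defined by
\begin{equation}\label{corot}
E_\Omega=E(1+\Omega a)^2-\Omega^2\rho^2/E,\qquad (1-\Omega a_\Omega)E_\Omega=(1+\Omega a)E,
\end{equation}
together with the first two equations in \eqref{akappa} for $(E_\Omega,a_\Omega,b_\Omega)$.

Throughout the paper,
\[
c=\frac1{2\Omega},\qquad A=a+c,\qquad n=|f|^2,\qquad p=\frac bE .
\]
On one-forms in the $(\rho,\zeta)$-plane let $*d\zeta=d\rho$, $*d\rho=-d\zeta$, and $J\alpha=\rho E^{-2}{*\alpha}$. Then $**=-1$, $\alpha\wedge J\beta=\beta\wedge J\alpha$, and $dA=J\,db$. The form $J\,dw$ is closed exactly when $\dv(E^{-2}\nabla w)=0$. Taking real and imaginary parts in \eqref{ernst}, we see that
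\begin{equation}\label{closed}
\text{\eqref{ernst} holds if and only if $J\,db$ and $J\,dn$ are closed.}
\end{equation}

\subsection{The boundary value problem}
The disk is the set $\zeta=0$, $\rho<\rho_0$, and its rim is the circle $z=\rho_0$. The problem is
\begin{equation}\label{bvp}
\begin{cases}
\text{$f$ satisfies \eqref{ernst} outside the closed disk,}\\
f(\rho,-\zeta)=\overline{f(\rho,\zeta)},\\
f\to1\ \text{ as } r\to\infty,\\
f_\rho(0,\zeta)=0\ \text{ for }\zeta\ne0,\\
\p_\zeta f_\Omega(\rho,\pm0)=0\ \text{ for }0<\rho<\rho_0 .
\end{cases}
\end{equation}
By symmetry we may work in the closed half-space $\zeta\ge0$, where values on the disk are limits from above. No function class is specified in \cite{LP}, so we fix one. A solution is called \emph{regular} if
\begin{itemize}
\item $f$ is smooth in $\R^3$ outside the closed disk, and $C^1$ up to the open disk;
\item $f$ and $a$ are continuous at the rim, and $\nabla f$ is square integrable near it;
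\item $\re f>0$ in the closed half-space.
\end{itemize}
The second condition allows any singularity $\nabla f=O(|z-\rho_0|^{-\alpha})$ with $\alpha<1$. The third is the standing assumption of \cite[Section 5.1]{LP}.

\subsection{The Riemann surface $\Sigma_z$}
Let $\rho_0<c$ and $\rho,\zeta>0$. Put
\[
\xi=-iz=\zeta-i\rho,\qquad \Pi(k)=(k-\xi)(k-\bar\xi)=(k-\zeta)^2+\rho^2,
\]
and let $\Sigma_z$ be the torus $y^2=(k^2+c^2)\Pi(k)$. Let $\Gamma=[-i\rho_0,i\rho_0]$, oriented upwards. We cut the $k$-plane along $[\xi,\bar\xi]$ and along an arc from $-ic$ to $ic$ that passes to the left of $\Gamma$. Superscripts $\pm$ denote lifts to the sheets on which $y\sim\pm k^2$. On $\Gamma^+$,
\begin{equation}\label{yGamma}
y=-\mu R,\qquad \mu(k)=\sqrt{k^2+c^2}>0,\qquad R(k)=\sqrt{\Pi(k)},\quad \re R>0 .
\end{equation}

Let $\ca$ be a narrow loop around the arc, and let $\cb$ be the closed lift of the segment $[\bar\xi,-ic]$. Let $\omega=\gamma\,dk/y$ be normalized by $\int_\ca\omega=1$, and orient $\cb$ so that $B=\int_\cb\omega$ has positive imaginary part. The function
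\[
\Theta(x)=\sum_{j\in\Z}e^{\pi ij^2B+2\pi ijx}
\]
is even, has period $1$, and satisfies $\Theta(x+B)=e^{-\pi iB-2\pi ix}\Theta(x)$. Its zeros are simple and lie at $x_0=(1+B)/2$ modulo $\Z+B\Z$.

Integrals of $\omega$ in the statements below follow paths that avoid $\ca$, which fixes them modulo $1$. The cut $[\xi,\bar\xi]$ lifts to a cycle homologous to $\pm\ca$. Hence, modulo $1$,
\begin{equation}\label{delta}
\int_\xi^{\bar\xi}\omega=\frac12,\qquad \int_{\bar\xi}^{\infty^-}\omega=\delta+\frac12,\qquad\text{where}\quad \delta=\int_\xi^{\infty^-}\omega .
\end{equation}
The differentials $\omega_{\infty^+\infty^-}$ and $\omega_{l^+l^-}$ are obtained from
\[
-\frac{k\,dk}{y}\qquad\text{and}\qquad \frac{y(l^+)\,dk}{(k-l)y}
\]
by subtracting the multiple of $\omega$ that removes the $\ca$-period. We also put $\omega'_{l^+l^-}=\mu(l)\,dk/((k-l)\mu(k))$.

\section{Main results}\label{mainsec}
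Let
\[
h(k)=-\frac{\arcsin(2i\Omega k)}{\pi},\qquad u=\int_{\Gamma^+}h\,\omega,\qquad I=\int_{\Gamma^+}h\,\omega_{\infty^+\infty^-}.
\]
The formulas in the following theorem are those of \cite[Theorem 3.1]{LP}.

\begin{theorem}[Solution in theta functions]\label{th1}
Let $\Omega,\rho_0>0$ and $2\Omega\rho_0<1$. Then \eqref{bvp} has exactly one regular solution. For $\rho,\zeta>0$ this solution and its metric functions are
\begin{align}
f&=\frac{\Theta\big(u-\int_\xi^{\infty^-}\omega\big)}{\Theta\big(u+\int_\xi^{\infty^-}\omega\big)}\,e^I,\label{fform}\\
e^{2U}&=\frac{Q(0)}{Q(u)}\,e^I,\label{Uform}\\
a&=-\frac1{2\Omega}-\frac{\rho}{Q(0)}\Bigg(\frac{\Theta\big(u+\int_\xi^{\infty^-}\omega+\int_{\bar\xi}^{\infty^-}\omega\big)}{Q(0)\,\Theta\big(u+\int_\xi^{\bar\xi}\omega\big)}-Q(u)\Bigg)e^{-I},\label{aform}\\
e^{2\kappa}&=K_0\,\frac{\Theta(u)\,\Theta\big(u+\int_\xi^{\bar\xi}\omega\big)}{\Theta(0)\,\Theta\big(\int_\xi^{\bar\xi}\omega\big)}\,e^{L^{reg}},\label{kform}
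\end{align}
where
\begin{align*}
Q(x)&=\frac{\Theta\big(x+\int_\xi^{\infty^-}\omega\big)\,\Theta\big(x+\int_{\bar\xi}^{\infty^-}\omega\big)}{\Theta(x)\,\Theta\big(x+\int_\xi^{\bar\xi}\omega\big)},\\
L^{reg}&=\frac12\int_\Gamma dl\,h(l)\int_\Gamma h(k)\bigg(\frac{\p\omega_{l^+l^-}}{\p l}(k^+)-\frac{dk}{(k-l)^2}\bigg),\\
K_0&=\exp\bigg(-\frac12\int_\Gamma dl\,h(l)\int_\Gamma h(k)\bigg(\frac{\p\omega'_{l^+l^-}}{\p l}(k)-\frac{dk}{(k-l)^2}\bigg)\bigg).
\end{align*}
\end{theorem}

\begin{remark}[The double integrals]
Inserting the definition of $\omega_{l^+l^-}$ gives the expanded form of $L^{reg}$ printed in \cite{LP}. Both integrands are analytic at $k=l$ (see Section \ref{lastsec}), so the contour deformations prescribed there have no effect.
\end{remark}

We first obtain the solution in a form without theta functions. For $\eta\in\R$ let
\begin{gather*}
q(\eta,z)=\sqrt{c^2+\zeta^2\tanh^2\eta+\rho^2\sinh^2\eta},\\
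V(\eta,z)=\int_0^\eta\frac{d\eta'}{q(\eta',z)},\qquad W(\eta,z)=\zeta\int_0^\eta\frac{\sech^2\eta'\,d\eta'}{q(\eta',z)} .
\end{gather*}
Partial derivatives of $q$, $V$, $W$ with respect to $\rho$, $\zeta$, $z$ are always taken at fixed $\eta$.

\begin{theorem}[Solution by quadratures]\label{th2}
Let $2\Omega\rho_0<1$, and for $\zeta>0$ put
\begin{equation}\label{vpsi}
v=-\int_{\Gamma^+}\frac{h\,dk}{y},\qquad \psi=\int_{\Gamma^+}\frac{h\,(k-\zeta)\,dk}{y}.
\end{equation}
The equation $V(\eta,z)=v(z)$ has a unique real root $\eta(z)$. The problem \eqref{bvp} has exactly one regular solution, and it is given by
\[
f=e^{W-\psi}(\sech\eta+i\tanh\eta),\qquad a=e^{\psi-W}(q+\zeta\tanh\eta)-c .
\]
\end{theorem}

\begin{remark}[The condition $2\Omega\rho_0<1$]
Section \ref{firstsec} does not use this condition, and it shows that a regular solution has $|f|^2=1-4\Omega^2\rho^2$ on the disk. So no regular solution exists when $2\Omega\rho_0\ge1$.
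\end{remark}

\section{A first integral}\label{firstsec}

\subsection{Three identities}
For a function $f$ with $E>0$ and a real function $A$, define
\[
\tau=A\,dn+2\rho E\,{*dp}-2\,d(\zeta b),\qquad H=nA^2-2\zeta bA-\rho^2p^2 .
\]

\begin{lemma}\label{idlemma}
We have
\begin{equation}\label{dH}
dH=A\tau+bJ\tau+2(nA-\zeta b)(dA-J\,db).
\end{equation}
If $dA=J\,db$, then also
\begin{equation}\label{dtau}
d\tau=-b\,d(J\,dn),\qquad d(J\tau)=A\,d(J\,dn).
\end{equation}
\end{lemma}

\begin{proof}
Using $2E^3dp=2n\,db-b\,dn$ in the first line and $**=-1$ in the second, we get
\begin{align}
\tau&=A\,dn+2nJ\,db-bJ\,dn-2\,d(\zeta b),\label{tau2}\\
J\tau&=AJ\,dn-2\zeta J\,db-2(\rho/E)\,d(\rho p).\label{Jtau}
\end{align}
Forming $A\tau+bJ\tau$ gives \eqref{dH}. Now let $dA=J\,db$ and apply $d$. For \eqref{tau2}, the claim follows from $db\wedge J\,dn=dn\wedge dA$. For \eqref{Jtau}, it follows from
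\begin{align*}
dA\wedge J\,dn-2\,d\zeta\wedge dA&=2\rho^2E^{-3}db\wedge dE+2\rho E^{-2}d\rho\wedge db\\
&=2\,d(\rho/E)\wedge d(\rho p).\qedhere
\end{align*}
\end{proof}

\subsection{The Neumann condition}
Let $A=a+c$ again, and put $X=A^2-c^2-\rho^2/E^2$. On the plane $\zeta=0$, equations \eqref{akappa} and \eqref{tau2} give
\begin{equation}\label{tauzeta}
\tau(\p_\zeta)=2E(AE)_\zeta+2b\Big(Ab_\zeta+\frac{\rho E_\rho}{E}-1\Big)=2E(AE)_\zeta+\frac{bE^2}{\rho}X_\rho .
\end{equation}
On the same plane $H=n(X+c^2)+\rho^2$, since $n/E^2=1+p^2$. Thus
\begin{equation}\label{Xn}
\text{if $H=c^2$ and $\zeta=0$, then}\quad X=0\iff n=1-\rho^2/c^2 .
\end{equation}

\begin{lemma}\label{neumannlemma}
Suppose $f$ has all the properties of a regular solution except possibly the Neumann condition. Then that condition holds if and only if $X=0$ and $\tau(\p_\zeta)=0$ on the disk.
\end{lemma}

\begin{proof}
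We can write \eqref{corot} as
\[
E_\Omega=\Omega^2EX+\Omega E(A+c),\qquad a_\Omega E_\Omega=\Omega EX .
\]
At the center $A=c$ and $X=0$. If $X=0$ on an interval $[0,\rho_1)$ of the disk, then $A\ge c$ there by continuity, so $E_\Omega\ge E>0$ on the closure of the interval. Wherever $E_\Omega>0$, the condition $\p_\zeta b_\Omega=0$ means $\p_\rho a_\Omega=0$. Continuing outwards from the center, we conclude that $\p_\zeta b_\Omega=0$ on the disk if and only if $X=0$ on the disk. In that case
\[
\p_\zeta E_\Omega=2\Omega^2(A+c)(AE)_\zeta,\qquad \tau(\p_\zeta)=2E(AE)_\zeta ,
\]
the second equation by \eqref{tauzeta}.
\end{proof}

\subsection{The maximum principle}
We need a routine decay estimate. It rests on two standard facts about a harmonic map $\phi$ from a Euclidean domain into the hyperbolic plane, with a base point $o$. First, $\operatorname{dist}(\phi,o)$ is subharmonic \cite{SY}. Second, at the center of a ball of radius $\ell$ one has $|\nabla\phi|\le C\ell^{-1}\sup\operatorname{dist}(\phi,o)$, the supremum being over the ball \cite{Ch}.

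\begin{lemma}\label{decaylemma}
A regular solution satisfies $\nabla f=O(r^{-2})$, $b=O(r^{-3/2})$ and $\nabla b=O(r^{-5/2})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{ernst} says that $f$ is a harmonic map into the half-plane $E>0$ with the metric $|df|^2/E^2$. The two facts above give $f-1=O(r^{-1})$ and then $\nabla f=O(r^{-2})$. Hence $\Delta b=O(r^{-4})$. Outside the disk, $b=0$ on $\zeta=0$. For $\zeta>0$,
\[
\Delta(\zeta^{1/2}r^{-2})=-\tfrac14\zeta^{-3/2}r^{-2}\le-\tfrac14r^{-7/2},
\]
so the comparison principle gives $|b|\le C\zeta^{1/2}r^{-2}$ for large $r$. The bound on $\nabla b$ is the interior gradient estimate for Poisson's equation.
\end{proof}

\begin{prop}[First integral]\label{firstprop}
A regular solution satisfies $\tau=0$ and $H=c^2$.
\end{prop}

\begin{proof}
By \eqref{closed} and \eqref{dtau}, both $\tau$ and $J\tau$ are closed. So $\tau=dT$ in the half-space, where
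\[
\dv(E^{-2}\nabla T)=0 .
\]
On the disk, $T_\zeta=0$ by Lemma \ref{neumannlemma}. On the plane outside the rim, symmetry gives $b=E_\zeta=A_\zeta=0$, so $T_\zeta=0$ by \eqref{tauzeta}. By Lemma \ref{decaylemma}, $\nabla a=O(r^{-3/2})$, so $A$ is bounded and $\nabla T=O(r^{-3/2})$. Thus $T$ has a limit at infinity, which we take to be $0$.

Near the rim $\nabla T\in L^2$, and a circle in $\R^3$ has zero capacity. Therefore $\int_{\zeta>0}E^{-2}\nabla T\cdot\nabla\chi=0$ for every $\chi\in H^1(\{\zeta>0\})$ with bounded support. Taking $\chi=(\pm T-\varepsilon)_+$ with $\varepsilon>0$ shows that $T=0$.

By \eqref{dH}, $H$ is constant. On the axis $H=c^2n-2c\zeta b$, and this tends to $c^2$ as $\zeta\to\infty$.
\end{proof}

\section{The linear problem}\label{linsec}

\subsection{A change of variables}
A function with $E>0$ can be written uniquely as
\begin{equation}\label{seta}
f=e^s(\sech\eta+i\tanh\eta),\qquad s,\eta\in\R,
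\end{equation}
and then $p=\sinh\eta$. The equation $H=c^2$ reads $(nA-\zeta b)^2=nq^2$. Its root with $nA-\zeta b>0$ is
\begin{equation}\label{Aform}
A=e^{-s}(q+\zeta\tanh\eta)>0 .
\end{equation}
We replace the unknowns $(\eta,s)$ by
\begin{equation}\label{change}
v=V(\eta,z),\qquad \psi=W(\eta,z)-s .
\end{equation}
This change is invertible on the set $|v|<V_\infty(z):=V(\infty,z)$, where $V_\infty=\infty$ on the axis.

\begin{lemma}[Linearization]\label{linlemma}
Let $f$, $A$, $v$, $\psi$ be related by \eqref{seta}--\eqref{change}. Then $\tau=0$ if and only if
\begin{equation}\label{CR}
d\psi=\rho\,{*dv}.
\end{equation}
In that case $\Delta v=0$, $dA=J\,db$, and $f$ solves \eqref{ernst}.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{VW}
W_\rho=\rho V_\zeta,\qquad W_\zeta+\rho V_\rho=q^{-1}\tanh\eta .
\end{equation}
Indeed, all terms vanish at $\eta=0$. The $\eta$-derivative of each side is $-\rho\zeta q^{-3}\tanh^2\eta$ in the first equation, and
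\[
q^{-1}\sech^2\eta-q^{-3}(\zeta^2\tanh^2\eta\sech^2\eta+\rho^2\sinh^2\eta)
\]
in the second. Substituting \eqref{seta} and \eqref{Aform} into $\tau$, and then using \eqref{VW}, we find
\begin{equation}\label{taulin}
\tfrac12e^{-s}\tau=q\,ds+\rho\,{*d\eta}-d(\zeta\tanh\eta)=q\,(\rho\,{*dv}-d\psi).
\end{equation}
This proves the equivalence, and applying $d$ to \eqref{CR} gives $\Delta v=0$. If $\tau=0$, then \eqref{dH} gives $dA=J\,db$, because $H=c^2$ and $nA-\zeta b>0$. Next, \eqref{dtau} gives $d(J\,dn)=0$, because $A>0$. Now apply \eqref{closed}.
\end{proof}

\subsection{Solution of the linear problem}
By \eqref{yGamma} with $k=it$, the functions \eqref{vpsi} are
\begin{equation}\label{vreal}
v=i\int_{-\rho_0}^{\rho_0}\frac{g(t)}{R}\,dt,\qquad \psi=i\int_{-\rho_0}^{\rho_0}\frac{(\zeta-it)\,g(t)}{R}\,dt,
\end{equation}
where
\[
g(t)=\frac{\arcsin(t/c)}{\pi\sqrt{c^2-t^2}},\qquad R=\sqrt{\rho^2+(\zeta-it)^2}.
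\]
These formulas define smooth functions everywhere outside the closed disk. Since $g$ is odd, $v$ and $\psi$ are real, $v$ is odd in $\zeta$, $\psi$ is even in $\zeta$, and at infinity $v=O(r^{-2})$ and $\psi=O(r^{-1})$. Equation \eqref{CR} holds because it holds for the integrands.

\begin{lemma}\label{vlemma}
In the half-space $\zeta\ge0$, the functions \eqref{vreal} have these properties.
\begin{enumerate}
\item They are smooth up to the open disk and continuous at the rim, where their gradients are $O(|z-\rho_0|^{-1/2})$.
\item On the disk, $\psi=-\frac12\log(1-\rho^2/c^2)$.
\item $|v|<V_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $g$ is analytic for $|t|<c$, we may move the path to the upper half of the circle $|t|=\rho_0$. There $R^2=(\bar z-t)(z+t)$ vanishes only when $z=\rho_0$ and $t=\pm\rho_0$. For $z$ near $\rho_0$ we have $|R|^2\ge C^{-1}(|z-\rho_0|+|t^2-\rho_0^2|)$. The claims follow by differentiating under the integral.

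(2) As $\zeta\downarrow0$, $R$ tends to $\sqrt{\rho^2-t^2}$ for $|t|<\rho$ and to $-i\operatorname{sgn}(t)\sqrt{t^2-\rho^2}$ for $|t|>\rho$. So on the disk
\begin{equation}\label{disk}
v=-2\int_\rho^{\rho_0}\frac{g(t)\,dt}{\sqrt{t^2-\rho^2}},\qquad \psi=2\int_0^\rho\frac{t\,g(t)\,dt}{\sqrt{\rho^2-t^2}} .
\end{equation}
In the second integral put $t=\rho\sin\theta$ and use
\[
\frac{\arcsin x}{\sqrt{1-x^2}}=\sum_{j\ge0}\frac{(2j)!!}{(2j+1)!!}x^{2j+1},\qquad \int_0^{\pi/2}\sin^{2j+2}\theta\,d\theta=\frac\pi2\,\frac{(2j+1)!!}{(2j+2)!!}.
\]
The result is $\psi=\sum_{j\ge0}(\rho/c)^{2j+2}/(2j+2)$, as claimed.

(3) Setting $\eta=\infty$ in \eqref{VW} shows that $\rho\,{*dV_\infty}$ is closed, so $V_\infty$ is harmonic for $\rho>0$. It is positive and tends to $\infty$ at the axis. On the plane outside the disk, $v=0$. On the disk, \eqref{disk} and $\arcsin(t/c)<\pi/2$ give
\[
|v|<\int_\rho^c\frac{dt}{\sqrt{(c^2-t^2)(t^2-\rho^2)}}=V_\infty ,
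\]
where the equality is the substitution $t=q\sech\eta$. Since $v\to0$ at infinity, the maximum principle gives $V_\infty\pm v>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
\emph{Existence.} By Lemma \ref{vlemma}(3), we can solve \eqref{change} for $\eta$ and $s$, with $v,\psi$ given by \eqref{vreal}. The functions $V$ and $W$ are smooth in $(\eta,\rho^2,\zeta)$, and $V_\eta>0$. So $\eta$ and $s$ inherit the regularity of $v$ and $\psi$, on the axis as well as at the disk and the rim. Define $f$ and $A$ by \eqref{seta} and \eqref{Aform}. Then $\re f>0$. Since $\eta$ is odd in $\zeta$ and $s$ is even, $f$ is equatorially symmetric.

For each $\varepsilon>0$ we have $V(\varepsilon,z)\ge\varepsilon(c^2+r^2\sinh^2\varepsilon)^{-1/2}$, whereas $v=O(r^{-2})$. Hence $\eta\to0$ at infinity. Also $|s|\le|\zeta v|+|\psi|\to0$, so $f\to1$.

By Lemma \ref{linlemma}, $f$ solves \eqref{ernst}, $\tau=0$, and $dA=J\,db$. In particular $A$ is constant along the axis. It equals $c$ at the center, so $a=A-c$. On the disk $W=0$, so $n=e^{-2\psi}=1-\rho^2/c^2$. The Neumann condition now follows from \eqref{Xn} and Lemma \ref{neumannlemma}.

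\emph{Uniqueness.} Let $f$ be any regular solution. By Proposition \ref{firstprop}, $(nA-\zeta b)^2=nq^2>0$. Since $nA-\zeta b>0$ at the center, \eqref{Aform} holds everywhere. Define $v,\psi$ by \eqref{change}. They satisfy \eqref{CR} by Lemma \ref{linlemma}. On the disk, Lemma \ref{neumannlemma} and \eqref{Xn} give $\psi=-s=-\frac12\log(1-\rho^2/c^2)$, and $v_\zeta=\psi_\rho/\rho$. Thus $v$ is continuous in the closed half-space, tends to $0$ at infinity, and solves
\[
\Delta v=0,\qquad v_\zeta(\rho,0)=\frac1{c^2-\rho^2}\quad(\rho<\rho_0),\qquad v(\rho,0)=0\quad(\rho\ge\rho_0).
\]
By the maximum principle and Hopf's lemma, this problem has at most one solution. So $v$ is the function \eqref{vreal}. Then $\psi$ is determined by \eqref{CR} and its value on the disk, and $f$ is determined by \eqref{change}. \qed

\section{Theta functions}\label{thetasec}
Fix $z$ with $\rho,\zeta>0$. The Abel map $x=\int_{-ic}\omega$ identifies $\Sigma_z$ with $\C/(\Z+B\Z)$, and the exchange of sheets with $x\mapsto-x$. The branch points $ic$, $\bar\xi$, $\xi$ correspond to $\frac12$, $\frac B2$, $x_0$, and $\infty^\pm$ corresponds to $x_0\mp\delta$. Hence
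\begin{equation}\label{zeros}
\Theta(x),\ \Theta(x+\tfrac12),\ \Theta(x\pm\delta)\quad\text{vanish at}\quad \xi,\ \bar\xi,\ \infty^\pm,\quad\text{respectively.}
\end{equation}
We use Liouville's theorem in this form: an elliptic function with at most one simple pole per period cell is constant.

\subsection{Proof of \eqref{fform}}
For real $\eta$ let $m=\zeta\tanh^2\eta-iq\sech\eta$. Comparing coefficients gives
\begin{equation}\label{poly}
(k-m)(k-\bar m)=(k^2+c^2)\sech^2\eta+\Pi(k)\tanh^2\eta .
\end{equation}
At $k=m$ this says $m^2+c^2=-\Pi(m)\sinh^2\eta$. So
\[
P(\eta)=\big(m,\ i\,\Pi(m)\sinh\eta\big)
\]
is a curve on $\Sigma_z$ with $P(0)=(-ic,0)$. Differentiating \eqref{poly} in $\eta$ and then setting $k=m$ gives $m_\eta=-y/q$. Along the curve, therefore,
\begin{equation}\label{along}
\frac{dk}{y}=-\frac{d\eta}{q},\qquad \frac{(k-\zeta)\,dk}{y}=dW+d\log(\sech\eta+i\tanh\eta).
\end{equation}
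The integrals of these two forms from $P(0)$ to $P=P(\eta(z))$ are $-v$ and $\psi+\log f$. Both $\omega$ and $\omega_{\infty^+\infty^-}$ are linear combinations of the two forms, so comparison with \eqref{vpsi} yields
\begin{equation}\label{jacobi}
x(P)=-\gamma v=u,\qquad \log f=I-\int_{P(0)}^P\omega_{\infty^+\infty^-}.
\end{equation}

Next we have the classical formula
\[
\omega_{\infty^+\infty^-}=d\log\frac{\Theta(x+\delta)}{\Theta(x-\delta)} .
\]
Both sides have the same poles and residues by \eqref{zeros}. The right side has zero $\ca$-period, because the winding number of $\Theta(x-t)$ along $\ca$ does not change while its zero moves from $\infty^+$ through $\xi$ to $\infty^-$ without meeting $\ca$. The quotient equals $1$ at $x=0$, so \eqref{jacobi} gives \eqref{fform}.

\subsection{Proof of \eqref{Uform} and \eqref{aform}}
Consider the elliptic functions
\[
\hat p=-\frac{iy}{\Pi(k)},\qquad \Phi=1+i\hat p,\qquad G=i(k-\xi)+\frac{i\zeta}{\Phi}.
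\]
On the curve $P(\eta)$ we have $\hat p=\sinh\eta$. Hence, at $P$,
\[
\Phi=f/E,\qquad G=(q+\zeta\tanh\eta)\sech\eta-\rho=AE-\rho .
\]

The poles of $\Phi$ are simple and lie at $\xi$ and $\bar\xi$. At $\infty^\pm$ we have $\Phi=1\pm(1+\zeta/k)+O(k^{-2})$. So $\Phi$ vanishes at $\infty^-$, and
\begin{equation}\label{Phi}
\Phi(x)=\frac{\Theta(x-\delta)\,\Theta(x+\delta+\frac12)}{Q(0)\,\Theta(x)\,\Theta(x+\frac12)} .
\end{equation}
Indeed, the quotient of the two sides is elliptic, has at most one simple pole, and equals $1$ at $x=0$. Dividing \eqref{fform} by $\Phi(u)$ and using \eqref{delta} gives \eqref{Uform}.

The poles of the two terms of $G$ cancel at $\infty^-$. So $G$ has only two simple poles: one at $\infty^+$, and one at the second zero $x=\frac B2-\delta$ of $\Phi$. Also $G(\xi)=0$ and $G(\bar\xi)=-2\rho$. The function $-\rho\,\Phi(-x-\delta-\frac12)$ has the same poles and the same values at $\xi$ and $\bar\xi$; the value at $\bar\xi$ comes from $\Phi(\infty^+)=2$. By Liouville's theorem, applied to their quotient, the two functions coincide. Evaluating at $x=u$ with \eqref{Phi}, we get
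\[
AE-\rho=-\frac{\rho\,\Theta(u+2\delta+\frac12)}{Q(0)\,Q(u)\,\Theta(u+\frac12)} .
\]
Together with \eqref{Uform} and $a=A-c$, this is \eqref{aform}.

\section{The metric function $e^{2\kappa}$}\label{kappasec}

\subsection{Integration of the equation for $\kappa$}
For $|w|<V_\infty(z)$ let $p(w,z)=\sinh\eta$, where $V(\eta,z)=w$, and put
\[
N(w,z)=-\rho^2\int_0^w(w-w')\,p(w',z)^2\,dw' .
\]

\begin{lemma}\label{kappalemma}
Let $v,\psi$ be any local solution of \eqref{CR} with $|v|<V_\infty$, let $f$ be the corresponding Ernst potential, and put $\tilde v=\psi-\zeta v$. Then
\[
\p_z\big(2\kappa-N(v,z)\big)=\rho\,(c^2v_z^2+\tilde v_z^2).
\]
\end{lemma}

\begin{proof}
Put $D=c^2-z^2$ and $\sigma=\rho\cosh\eta+i\zeta\sech\eta$. Then
\begin{equation}\label{sigma}
q^2=D+\sigma^2,\qquad qq_\eta=\sigma\bar\sigma\tanh\eta,\qquad (q^2)_z=\bar\sigma p\tanh\eta .
\end{equation}
Let $\beta=\eta_z/q=v_z-V_z$. The $dz$-component of \eqref{taulin} gives $s_z\cosh\eta=-i\big(\sigma\beta+p/(2q)\big)$. So by \eqref{akappa},
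\[
2\kappa_z=\rho\,(\eta_z^2+s_z^2\cosh^2\eta)=\rho\Big(D\beta^2-\frac{p\sigma}{q}\beta-\frac{p^2}{4q^2}\Big).
\]
This is a quadratic polynomial in $v_z$. Its linear coefficient is $-\rho(2DV_z+p\sigma/q)$, which vanishes at $\eta=0$. By \eqref{sigma},
\[
\p_\eta\Big(2DV_z+\frac{p\sigma}{q}\Big)=\frac{(p\sigma)_\eta-(q^2)_z}{q}=\frac{z+\rho p^2}{q},
\]
so the linear coefficient equals $N_w(v,z)-\rho zv$. On the other hand, \eqref{CR} gives $\tilde v_z=i(zv_z+v/2)$, so that $c^2v_z^2+\tilde v_z^2=Dv_z^2-zvv_z-v^2/4$. Hence
\begin{equation}\label{Y}
2\kappa_z-\rho\,(c^2v_z^2+\tilde v_z^2)=N_w(v,z)\,v_z+Y(v,z).
\end{equation}
Here $Y(w,z)$ is a smooth function that does not depend on the choice of $v$, and $Y(0,z)=0$.

It remains to show that $Y=N_z$, and this needs no computation. Let
\[
\vartheta=N_w\,dw+Y\,dz+\bar Y\,d\bar z
\]
on the set $\rho>0$, $|w|<V_\infty(z)$. The function $\tilde v$ is harmonic, since $\Delta\psi=2v_\zeta=\Delta(\zeta v)$. For harmonic $v$ the form $\re(\rho v_z^2\,dz)$ is closed; this is the compatibility of \eqref{akappa} for $f=e^v$. So \eqref{Y} shows that $\vartheta$ restricts to a closed form on the graph $w=v(z)$ of every local harmonic function $v$. The graphs of the functions $\alpha_0+\alpha_1\zeta+\alpha_2\log\rho$ realize every non-vertical tangent plane at every point. Hence $d\vartheta=0$. The closed form $\vartheta-dN$ has no $dw$-component, so its coefficients do not depend on $w$. They vanish at $w=0$, and thus $\vartheta=dN$.
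\end{proof}

We return to the functions \eqref{vpsi}, for which
\[
v=\int_\Gamma\frac{h\,dk}{\mu R},\qquad \tilde v=-\int_\Gamma\frac{h\,k\,dk}{\mu R}.
\]
Let $\Pi(k,l)=(k-\zeta)(l-\zeta)+\rho^2$. Differentiation gives the identity behind the classical static metric of two point masses,
\[
\p_z\frac{\Pi(k,l)}{R(k)R(l)}=2\rho\,(k-l)^2\,\p_z\frac1{R(k)}\,\p_z\frac1{R(l)} .
\]
Therefore the real function
\begin{equation}\label{Lambda}
\Lambda=\frac12\int_\Gamma\int_\Gamma\frac{h(k)h(l)}{\mu(k)\mu(l)}\,\frac{kl+c^2}{(k-l)^2}\bigg(\frac{\Pi(k,l)}{R(k)R(l)}-1\bigg)dk\,dl
\end{equation}
satisfies $\Lambda_z=\rho(c^2v_z^2+\tilde v_z^2)$. The integrand is smooth and $O(\rho^2)$, because $\Pi(k,l)^2-\Pi(k)\Pi(l)=-\rho^2(k-l)^2$. Since $\kappa$, $N(v,z)$ and $\Lambda$ all vanish on the axis, Lemma \ref{kappalemma} gives
\begin{equation}\label{kappaNL}
2\kappa=N(v,z)+\Lambda .
\end{equation}

\subsection{Proof of \eqref{kform}}\label{lastsec}
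Fix $z$, and let $\Xi(x)=\Theta(x)\Theta(x+\frac12)$. Near $\xi$ we have
\[
k-\xi\sim\frac{(\xi^2+c^2)(\xi-\bar\xi)}{4\gamma^2}(x-x_0)^2,\qquad \rho^2\hat p^2=-\rho^2\,\frac{k^2+c^2}{\Pi(k)}\sim\frac{\gamma^2}{(x-x_0)^2},
\]
and similarly near $\bar\xi$. So the double poles of the elliptic function $\gamma^2(\log\Xi)''+\rho^2\hat p^2$ cancel. This function is even, so it has no simple poles at the half-periods $x_0$ and $\frac B2$. It is therefore a constant $\nu$, and integration along $\ca$ gives $\nu=\rho^2\int_\ca\hat p^2\omega$.

By \eqref{along}, on the curve $P(\eta)$ we have $x=-\gamma w$ and $\hat p=p(w,z)$, where $w=V(\eta,z)$. Integrating twice in $w$, and using that $\Xi$ is even, we obtain
\begin{equation}\label{Xi}
\Xi(u)/\Xi(0)=\exp\big(N(v,z)+\nu v^2/2\big).
\end{equation}

Now let $F(k,l)=(kl+c^2)\Pi(k,l)$. This polynomial is symmetric, is quadratic in $k$, and equals $y(l)^2$ at $k=l$. Hence
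\[
F(k,l)=y(l)^2+y(l)y'(l)(k-l)+l(l-\zeta)(k-l)^2 .
\]
It follows that $\p_l\omega_{l^+l^-}$ differs from $F\,dk/((k-l)^2y(k)y(l))$ by a multiple of $\omega$. To find the multiple, we use
\[
d_k\bigg(\frac{y(k)\,\Pi(k,l)}{(k-l)\,\Pi(k)}\bigg)=\bigg(\rho^2\hat p^2-\frac{F(k,l)}{(k-l)^2}\bigg)\frac{dk}{y},
\]
which shows that $\int_\ca F(k,l)(k-l)^{-2}\omega=\nu$. The $\ca$-period of $\p_l\omega_{l^+l^-}$ is zero, so we obtain the first of the formulas
\[
\frac{\p\omega_{l^+l^-}}{\p l}=\bigg(\frac{F(k,l)}{(k-l)^2}-\nu\bigg)\frac{dk}{y(k)y(l)},\qquad
\frac{\p\omega'_{l^+l^-}}{\p l}=\frac{kl+c^2}{(k-l)^2}\,\frac{dk}{\mu(k)\mu(l)} .
\]
The second is immediate from the definition. The functions $F/(y(k)y(l))$ and $(kl+c^2)/(\mu(k)\mu(l))$ are symmetric and equal $1$ on the diagonal. So the integrands of $L^{reg}$ and $K_0$ are analytic there. Comparing with \eqref{Lambda} and \eqref{vpsi}, we find
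\[
K_0\,e^{L^{reg}}=\exp\big(\Lambda-\nu v^2/2\big).
\]
The product of this equation and \eqref{Xi} is $e^{2\kappa}$, by \eqref{kappaNL}. This proves \eqref{kform} and completes the proof of Theorem \ref{th1}. \qed

\end{document}
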